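\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\Rev}{\textsc{Rev}}
\newcommand{\ld}{\underline{d}}
\newcommand{\ud}{\bar{d}}
\newcommand{\eop}{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{\textbf{When Are Posted Prices Optimal for Two Identical Objects?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A buyer has marginal values $x$ and $ay$ for two identical units, where $(x,y)$ is private and $y\le x$. Bikhchandani and Mishra showed that three single-crossing conditions on the density of $(x,y)$ make a deterministic mechanism optimal for every $a>0$. We weaken the first so that unbounded distributions are allowed. We replace the other two by a single weaker condition: over an explicit range, the best price for one unit rises with the price of the second unit. When the first condition holds strictly, the new condition is \emph{necessary and sufficient}.

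We also show that two natural further steps are false. The first condition cannot be relaxed to a single sign change. With three units, i.i.d.\ draws from a density with increasing elasticity can make lotteries strictly profitable.

\bigskip\noindent JEL Classification number: D82

\noindent Keywords: multidimensional screening, deterministic mechanisms, identical objects
\end{abstract}

\section{Introduction}

We ask when a seller of two identical, indivisible units loses nothing by posting prices rather than offering lotteries. There is one buyer, who values the first unit at $x$ and the second at $ay$. The pair $(x,y)$, with $y\le x$, is her private information, and $a>0$ is a known constant. Marginal values are decreasing when $a\le1$.

Bikhchandani and Mishra (2022), henceforth BM, attach a function $\Phi$ to the density of $(x,y)$. Their main theorem states that a deterministic mechanism is optimal if $\Phi$ satisfies a horizontal, a vertical, and a diagonal condition, called SC-H, SC-V, and SC-D. These conditions are only sufficient. Moreover, SC-H rules out every distribution with unbounded support and finite mean.

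None of the three conditions involves $a$. The sharp form of the theorem should therefore identify the densities for which a deterministic mechanism is optimal for every $a$. We provide such a result.

We impose SC-H only for values of $x$ below a bound, above which we require just that $\Phi$ be positive. This is Condition H. In place of SC-V and SC-D we use Condition M. It concerns the seller's first-order condition for the price of a single unit, and says that the solution rises with the price of the second unit. It is imposed only between two thresholds, which are computed from the density.

Theorem 1 shows that H and M imply that a deterministic mechanism is optimal for every $a$. If H holds strictly, M is also necessary. BM's conditions imply H and M, and the reverse implication is false.

The theorem takes a simple form in two models. When $x$ and $y$ are the order statistics of two i.i.d.\ draws, M holds exactly when the elasticity of the \emph{distribution function} is increasing between the two thresholds. When $y/x$ is independent of $x$, the theorem covers exponential, gamma, Weibull, and lognormal values of $x$, all of which violate SC-H.

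One might hope to replace H by a single sign change of $\Phi$, or to carry the result to more units. We give counterexamples to both. In the second, the values are the order statistics of three i.i.d.\ draws from a density that satisfies all of BM's conditions for two units.

\medskip\noindent
{\sc Related Literature:} SC-H is due to McAfee and McMillan (1988). Pavlov (2011a,b) used it to reduce two-good problems to one dimension. The function $\Phi$ and the line mechanisms used below are from BM. Our Proposition 1, a test for a fixed $a$, is a first-order condition in this tradition. It is also related to the optimality tests for a given menu in Manelli and Vincent (2006) and Daskalakis, Deckelbaum, and Tzamos (2017). Our main contribution is Theorem 1, which does not refer to a candidate menu.

For two goods with independent values, sufficient conditions for deterministic or small optimal menus are given by Manelli and Vincent (2006), Tang and Wang (2017), and Thirumulanathan (2026). Giannakopoulos and Koutsoupias (2018b) solve examples that require lotteries. Haghpanah and Hartline (2021) study pure bundling. Bikhchandani and Mishra (2024) show that identical units are equivalent to exchangeable heterogeneous goods.

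For many goods, Chen (2026) gives sufficient conditions for quantity pricing in terms of the gaps between ranked values. Basford and Condorelli (2026) prove the conjecture of Giannakopoulos and Koutsoupias (2018a) that quantity pricing is optimal for any number of i.i.d.\ uniform goods. Our Theorem 2 shows that the uniform density cannot be replaced there by an arbitrary density with increasing elasticity.

\medskip
Section 2 treats two units and Section 3 treats three. Section 4 lists what remains open. Proofs are collected in the Appendix.

\section{Two Units}

\subsection{The Model}

Types lie in $T=\{(x,y)\in\mathbb R^2:0<y\le x\le\omega\}$, where $0<\omega\le\infty$. The density $f$ is positive and continuously differentiable on $T$. It is held fixed as $a$ varies. Define
\[
\Phi(x,y)=xf(x,y)-\int_x^\omega\big[2f(s,y)+yf_y(s,y)\big]\,ds .
\]
We assume that $\Phi$ is finite and continuous on $T$, that the marginal density of $x$ is finite everywhere, and that
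\begin{equation}\label{int}
\int_T(1+x)\big(f+y|f_y|\big)<\infty .
\end{equation}
BM take $\omega=1$ and a density that is continuously differentiable on the closed triangle, so these assumptions hold in their model. In their variables $(v_1,v_2)=(x,ay)$, their function is $\Phi/a$. We extend $\Phi$ to the left of the diagonal by
\[
\Phi(x,y)=\Phi(y,y)\qquad\text{for all real }x<y .
\]

A mechanism gives each type probabilities $1\ge q_1\ge q_2\ge0$ of receiving the first and second units, and a payment $t$. The buyer's payoff is $u=xq_1+ayq_2-t$. All mechanisms are incentive compatible and individually rational. Thus $u\ge0$ on $T$, and $u$ is the supremum of the payoffs from the items in the menu. This supremum extends $u$ to a convex function on $\mathbb R^2$ with $0\le u_x\le1$ and $0\le u_y\le a$. Almost everywhere on $T$ we have $t=xu_x+yu_y-u$ (Rochet, 1987).

A mechanism is {\sl optimal} if it maximizes the expected payment $\Rev$. It is {\sl deterministic} if $q_1,q_2\in\{0,1\}$. Throughout, ``increasing'' and ``decreasing'' are meant weakly.

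BM's Theorem 1 states that, for $\omega=1$, a deterministic mechanism is optimal if the following three conditions hold on $T$.
\begin{itemize}
\item[] SC-H: $\Phi$ is increasing in $x$; equivalently, $3f+xf_x+yf_y\ge0$.
\item[] SC-V: if $\Phi(x,y)>0$, then $\Phi(x,y')>0$ for all $y'<y$.
\item[] SC-D: if $\int_s^\omega\Phi(y,y)\,dy\ge0$, then the same is true for every larger $s$.
\end{itemize}

\begin{defn}
The density satisfies {\bf Condition H} if there is a finite $b\in(0,\omega]$ such that, on $T$, the function $\Phi$ is increasing in $x$ for $x\le b$ and positive for $x\ge b$. The condition is {\bf strict} if $\Phi$ is strictly increasing in $x$ for $x\le b$.
\end{defn}

When $\omega<\infty$ we have $\Phi(\omega,y)=\omega f(\omega,y)>0$. Hence SC-H is the special case $b=\omega$.

\begin{lemma}\label{rev}
The revenue of any mechanism is
\[
\Rev=\int_0^\omega\Big[\Phi(y,y)u(y,y)+\int_y^\omega\Phi(x,y)u_x(x,y)\,dx\Big]dy .
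\]
Under Condition H, $\sup_{x\le b}(1+y)|\Phi(x,y)|$ is integrable over $y\in(0,\omega)$.
\end{lemma}

The second statement justifies all the uses of dominated convergence below.

\subsection{Line Mechanisms}

Let $\pi(y)\le\omega$ be a concave function with slopes in $[-a,0]$. The {\sl line mechanism} with cutoff $\pi$ has payoff $(x-\pi(y))_+$. A type with $x\ge\pi(y)$ receives the first unit for sure and the second with probability $-\pi'(y)/a$. By Lemma \ref{rev},
\begin{equation}\label{line}
\Rev(\pi)=\int_0^\omega\int_{\pi(y)}^\omega\Phi(x,y)\,dx\,dy .
\end{equation}
Under Condition H, this is concave on the set of cutoffs bounded by $b$.

The {\sl price pair} $(p,d)$ charges $p$ for the first unit and a further $ad$ for the second. It is the deterministic line mechanism with $\pi(y)=p-a(y-d)_+$. Pure bundling is the case $d=0$.

Let $R_1(p)=p\Pr(x\ge p)$ and $R_2(d)=d\Pr(y\ge d)$. Apply (\ref{line}) to a constant cutoff and to the pair $(0,d)$. Under Condition H this gives
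\begin{equation}\label{marg}
R_1'(p)=-\int_0^\omega\Phi(p,y)\,dy\quad(0\le p\le b),\qquad
R_2(d)=\int_d^\omega(y-d)\Phi(y,y)\,dy .
\end{equation}
So $R_1$ is concave on $[0,b]$, and both $R_1$ and $R_2$ are strictly decreasing on $[b,\omega)$.

For a price pair with cutoff $\pi$, write
\[
h(y)=\Phi(\pi(y),y),\qquad K(s)=\int_s^\omega(y-s)h(y)\,dy .
\]

\begin{proposition}\label{test}
Assume Condition H and fix $a$. A pair $(p,d)\in[0,b]^2$ is optimal among all mechanisms if and only if
\begin{equation}\label{T}
\int_0^\omega h(y)\,dy=0\qquad\text{and}\qquad K(s)\le K(d)\ \text{ for all }s\in[0,\omega).
\end{equation}
If some deterministic mechanism is optimal, then some pair in $[0,b]^2$ is optimal.
\end{proposition}

The equation in (\ref{T}) is the first-order condition for $p$. The inequality says that the seller does not gain by moving a small probability of the second unit from the threshold $d$ to another threshold $s$.

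\begin{lemma}\label{uniq}
Assume strict Condition H and fix $a$. If a pair in $[0,b]^2$ with $d<p$ is optimal, then no other pair in $[0,b]^2$ is optimal.
\end{lemma}

\subsection{Optimality of Deterministic Mechanisms}

Assume Condition H. For $p\in[0,b]$ define
\[
\Psi(p,d)=\int_0^d\Phi(p,y)\,dy .
\]
By (\ref{line}), $\Psi(p,d)$ is the marginal gain from cutting the price of a single unit while the price of two units stays fixed. It is increasing in $p$ and does not depend on $a$.

Let $p_0\in(0,b)$ be the lowest maximizer of $R_1$. It is the lowest zero of $\Psi(\cdot,\omega)=-R_1'$. Put
\[
L(d)=\int_0^d\Psi(p_0,s)\,ds .
\]
We define two thresholds:
\begin{align*}
\ld&=\text{the largest maximizer of $L$ on $[0,b]$},\\
\ud&=\text{the smallest maximizer of $R_2$ on $[\ld,b]$}.
\end{align*}
By (\ref{marg}),
\begin{equation}\label{LR}
L'(s)=-\int_s^\omega\Phi(p_0,y)\,dy\ \le\ -\int_s^\omega\Phi(y,y)\,dy=R_2'(s).
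\end{equation}
Equality holds for $s\ge p_0$. Under strict Condition H the inequality is strict for $s<p_0$.

It follows that $R_2(s)\le R_2(\ld)$ for $s\le\ld$. Hence $\ud$ maximizes $R_2$ globally, and $R_2'(\ud)=0$. Thus $p_0$ and $a\ud$ are monopoly prices for the first and second units.

\begin{defn}
The density satisfies {\bf Condition M} if there are no $p\in[p_0,b]$ and $\ld\le d<d'\le\ud$ such that
\[
\Psi(p,d)<0<\Psi(p,d').
\]
\end{defn}

In words, a single-unit price that is too low when the second unit is cheap cannot be too high when the second unit is expensive.

\begin{theorem}\label{main}
Suppose that $f$ satisfies Condition H.
\begin{itemize}
\item[(i)] If Condition M holds, then for every $a>0$ a deterministic mechanism is optimal.
\item[(ii)] If Condition H is strict and Condition M fails, then for some $a>0$ no deterministic mechanism is optimal.
\end{itemize}
\end{theorem}

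For part (i), a fixed-point argument gives prices with $d\in[\ld,\ud]$. Condition M rules out deviations to thresholds inside this interval. Deviations below it are ruled out by comparing $K$ with $L$, and deviations above it by comparing $K$ with $R_2$. These two comparisons need only Condition H, so nothing further has to be assumed outside the interval.

For part (ii), suppose that prices are optimal for every $a$. We show that the optimal $d$ then passes through all of $(\ld,\ud)$ as $a$ varies. Every violation of Condition M is therefore encountered at some $a$.

The next result shows that Theorem \ref{main} contains BM's theorem.

\begin{corollary}\label{cor}
Assume Condition H and SC-V. If SC-D holds, or if $\ud\le p_0$, then Condition M holds.
\end{corollary}

\subsection{Ordered Values}

Let $x$ and $y$ be the larger and the smaller of two independent draws from a distribution $G$. Its density $g$ is positive and continuously differentiable on $[0,1]$. Let
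\[
\eta(s)=\frac{sg'(s)}{g(s)},\qquad e(s)=\frac{sg(s)}{G(s)}
\]
be the elasticities of $g$ and $G$, with $e(0)=1$. BM show that SC-H is equivalent to $\eta\ge-3/2$, and that SC-V holds if $\eta$ is increasing.

\begin{proposition}\label{ord}
Suppose that $\eta\ge-3/2$. Then $\ud<p_0$, and Condition M holds if and only if $e$ is increasing on $[\ld,\ud]$.

If $\eta>-3/2$, then $\ld<\ud$, and a deterministic mechanism is optimal for every $a>0$ if and only if $e$ is increasing on $[\ld,\ud]$.
\end{proposition}

By Corollary \ref{cor}, SC-D is therefore superfluous in this model. The next example shows that SC-V is stronger than necessary.

\begin{example}{\em
Let $g$ be constant on $[0,\frac12]$, with $g'<0$ on $(\frac12,1]$, $g(0)<\frac43$, and $\eta\ge-\frac32$. For $\frac12\le s<1$ we have $1-G(s)\le sg(s)$, so $R_2'(s)<0$. Hence $\ud<\frac12$. Since $e=1$ on $[0,\frac12]$, a deterministic mechanism is optimal for every $a$.

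However, $xg(x)=2(1-G(x))$ at some $x\in(\frac12,1)$. At this $x$,
\[
\Phi(x,y)=-2g(y)(1-G(x))\eta(y).
\]
This is zero for $y\le\frac12$ and positive for $\frac12<y\le x$, so SC-V fails.

In contrast, let $g(s)\propto\exp(-\lambda s)$ with $0<\lambda<\frac32$. Then $e$ is strictly decreasing, so lotteries are needed for some $a$. \hfill$\Box$}
\end{example}

\subsection{Proportional Values}

Let $\omega=\infty$ and $y=\theta x$, where $\theta$ and $x$ are independent. The density $g$ of $x$ is positive and continuously differentiable on $(0,\infty)$. It has a finite mean and elasticity $\eta$. The density $\gamma$ of $\theta$ is continuously differentiable on $[0,1]$ and positive on $(0,1]$. Its distribution function is $\Gamma$.

\begin{proposition}\label{prop}
Suppose that, for some $b>0$, $\eta\ge-2$ on $(0,b]$ and $\eta<-2$ on $(b,\infty)$. Suppose also that $\Gamma$ has increasing elasticity. Then a deterministic mechanism is optimal for every $a>0$.
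\end{proposition}

The assumption on $g$ holds for the exponential, gamma, Weibull, half-normal, and lognormal distributions. The assumption on $\Gamma$ holds if $\theta$ is uniform. SC-H fails at every type with $x>b$.

\subsection{The Role of Condition H}

SC-V and SC-D restrict only sign changes. It is natural to ask whether one sign change in the horizontal direction would also be enough. It is not.

\begin{proposition}\label{sharp}
There is a smooth, positive density with $\omega=1$ that has the following properties. The function $\Phi$ depends only on $x$ and changes sign once, from negative to positive. In particular, SC-V and SC-D hold. Yet for $a=2/25$ no deterministic mechanism is optimal.
\end{proposition}

\section{Three Units}

BM leave open the extension of their theorem to more units. The natural first case is the ordered values model, in which the marginal values $v_1\ge v_2\ge v_3$ are the order statistics of three independent draws from $g$. Allocations satisfy $1\ge q_1\ge q_2\ge q_3\ge0$.

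With two units, a nonnegative and increasing elasticity $\eta$ guarantees that prices are optimal. This follows from Proposition \ref{ord}, because $e(s)=1+\mathrm E[\eta(X)\mid X\le s]$ for a draw $X$ from $g$. With three units, prices are optimal when $g$ is uniform. Nevertheless, the common generalization of these two facts is false.

\begin{theorem}\label{three}
Let $g$ be the smooth, positive density on $[0,1]$ with elasticity $\eta(s)=\epsilon(1-\exp(-100s))$. For all sufficiently small $\epsilon>0$, no deterministic mechanism is optimal for three units.
\end{theorem}

This density is increasing, has increasing elasticity, and is arbitrarily close to uniform. It satisfies SC-H, SC-V, and SC-D for two units, as well as the three-unit version of SC-H.

The reason for the failure is as follows. With two units, the buyers who are about to add a second unit have the highest $v_2$ among those who buy one unit. With three units, such buyers must also have a low $v_3$, or they would buy all three. An elasticity that rises steeply near zero makes it profitable to offer them a lottery.

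\section{Discussion}

Under strict Condition H, Theorem \ref{main} settles when prices are optimal for all $a$. Proposition \ref{test} settles the question for any one value of $a$, and it is the relevant tool if only $a\le1$ is of interest.

Two limitations remain. First, we do not characterize the densities outside Condition H for which prices are optimal. Proposition \ref{sharp} shows only that conditions on sign changes alone do not suffice there. Second, we prove no sufficient condition for three or more units. By Theorem \ref{three}, any such condition must exclude some densities that have increasing elasticity and are arbitrarily close to uniform.

\appendix
\section{Appendix}

\subsection{Proofs of Sections 2.1 and 2.2}

{\bf Proof of Lemma \ref{rev}:} By (\ref{int}), for almost every $x$ the function $y\mapsto yf(x,y)$ has an integrable derivative. It therefore has a limit at $y=0$. The limit is zero, because $f(x,\cdot)$ is integrable. Hence
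\[
\int_0^x yu_yf\,dy=xf(x,x)u(x,x)-\int_0^xu\,(f+yf_y)\,dy ,
\]
and also $xf(x,x)\le\int_0^x(f+y|f_y|)\,dy$. Since $u$ grows at most linearly, all the integrals below converge absolutely by (\ref{int}). We obtain
\[
\Rev=\int_T xfu_x+\int_0^\omega yf(y,y)u(y,y)\,dy-\int_T(2f+yf_y)\,u .
\]
In the last term substitute $u(x,y)=u(y,y)+\int_y^xu_x(s,y)\,ds$ and change the order of integration. This gives the formula.

The same bounds show that $(1+y)|\Phi(y,y)|$ is integrable. So is $(1+y)|\Phi(b,y)|$, because the marginal density of $x$ is finite at $b$. Under Condition H, $\Phi(y,y)\le\Phi(x,y)\le\Phi(b,y)$ for all $x\le b$. \eop

\noindent
{\bf Proof of Proposition \ref{test}:} For a pair with $p\le b$ we have $h(y)\ge\Phi(y,y)$. Therefore
\begin{equation}\label{KR}
K(s)\ge R_2(s)>0\quad\text{and}\quad K'(s)\le R_2'(s)\qquad(0<s<\omega).
\end{equation}

{\sc Sufficiency.} Let $(p,d)$ satisfy (\ref{T}) and have payoff $u^*$. Let $u$ be the payoff of any mechanism, and put $\psi=u-u^*$. We claim that for each $y$,
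\begin{equation}\label{row}
\Phi(y,y)\psi(y,y)+\int_y^\omega\Phi\,\psi_x\,dx\ \le\ h(y)\,\psi(b,y).
\end{equation}

First let $y<b$, and put $c=\max\{\pi(y),y\}\le b$.
\begin{itemize}
\item On $(y,c)$ we have $\psi_x\ge0$ and $\Phi\le h(y)$.
\item On $(c,b)$ we have $\psi_x\le0$ and $\Phi\ge h(y)$.
\item On $(b,\omega)$ we have $\Phi\psi_x\le0$.
\item If $c>y$, then $\psi(y,y)\ge0$ and $\Phi(y,y)\le h(y)$. If $c=y$, then $\Phi(y,y)=h(y)$.
\end{itemize}
So the left side of (\ref{row}) is at most $h(y)\big[\psi(y,y)+\int_y^b\psi_x\,dx\big]=h(y)\psi(b,y)$.

Next let $y\ge b$. Then $h(y)=\Phi(y,y)>0$, and $\Phi>0$ and $\psi_x\le0$ for all $x>b$. The left side is at most $h(y)\psi(y,y)\le h(y)\psi(b,y)$. This proves (\ref{row}).

The function $u(b,\cdot)$ is convex with slopes in $[0,a]$. Hence
\[
u(b,y)=u(b,0)+a\int(y-s)_+\,\lambda(ds)
\]
for a measure $\lambda$ on $[0,\omega)$ of mass at most one. Also $u^*(b,y)=b-p+a(y-d)_+$. By Lemma \ref{rev}, (\ref{row}), and $\int h=0$, the revenue gain from $u$ is at most
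\[
a\int K\,d\lambda-aK(d).
\]
This is nonpositive, because $K\le K(d)$ and $K(d)>0$.

\medskip
{\sc Necessity.} An optimal deterministic mechanism has $\inf_Tu=0$, since otherwise all payments could be raised. Its payoff is thus $\max\{0,x-P_1,x+ay-P_2\}$ with $0\le P_1\le P_2\le\infty$. Its revenue is positive, so $P_1<\infty$. It is therefore a price pair, possibly with $d=\infty$.

Replacing its cutoff $\pi$ by $\min\{\pi,b\}$ gives another price pair. This does not lower revenue, because $\Phi>0$ for $x\ge b$. So we may take $p\le b$.

Now take any optimal pair with $p\le b$, and read $K(d)=0$ if $d\ge\omega$. For $s\in[0,\omega)$ consider the cutoff
\[
p-a(1-\varepsilon)(y-d)_+-a\varepsilon(y-s)_+ .
\]
By (\ref{line}), the right derivative of its revenue at $\varepsilon=0$ is $a[K(s)-K(d)]$. So $d$ maximizes $K$, and (\ref{KR}) gives $d<\omega$. Since $h>0$ on $[b,\omega)$, the function $K$ is strictly decreasing there, so $d\le b$.

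The derivative of revenue in $p$ is $-\int h$. At $p=0$ it equals $R_1'(0)=1$, so $p>0$ and $\int h\le0$. If $p<b$, equality follows. If $p=b$, then $\int_0^dh\ge0$ and $\int_d^\omega h=-K'(d)\ge0$, so equality follows again. \eop

\noindent
{\bf Proof of Lemma \ref{uniq}:} Let $\pi$ be the cutoff of the given pair, and let $\hat\pi$ be the cutoff of any optimal pair in $[0,b]^2$. The function $z\mapsto\int_z^\omega\Phi(x,y)\,dx$ is concave on $(-\infty,b]$ and strictly concave on $[y,b]$. Hence the cutoff $(\pi+\hat\pi)/2$ earns strictly more unless $\hat\pi(y)=\pi(y)$ whenever $\pi(y)>y$. Since $d<p$, the cutoffs must agree on $[0,d+\varepsilon]$ for some $\varepsilon>0$. This determines both prices. \eop

\subsection{Proofs of Section 2.3}

{\bf Proof of Theorem \ref{main}(i):} Fix $a$. For $d\in[\ld,\ud]$, let $P(d)$ be the set of $p\in[p_0,b]$ that maximize the revenue of $(p,d)$. For $p\in[p_0,b]$, let $D(p)$ be the set of $d\in[\ld,\ud]$ that maximize $\int_0^d\Psi(p,s)\,ds$. Both correspondences have nonempty values and closed graphs. By concavity, $P(d)$ is an interval.

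If $d\in D(p)$, then
\begin{equation}\label{sign}
\Psi(p,\cdot)\ge0\ \text{ on }[\ld,d),\qquad \Psi(p,\cdot)\le0\ \text{ on }(d,\ud].
\end{equation}
Indeed, suppose that $\Psi(p,s)<0$ at some $s\in[\ld,d)$. By Condition M, $\Psi(p,\cdot)\le0$ on $[s,d]$, so $s$ is strictly better than $d$. The other half is symmetric. By (\ref{sign}), $\Psi(p,\cdot)$ vanishes between any two points of $D(p)$, so $D(p)$ is an interval.

Kakutani's theorem gives a pair with $p\in P(d)$ and $d\in D(p)$. We verify (\ref{T}) for this pair.

\medskip
{\sc Step 1: $\int h=0$.} If $p>p_0$, the first-order condition for $p$ gives $\int h\le0$. If $p=p_0$, then $h\le\Phi(p_0,\cdot)$, and again $\int h\le0$.

Suppose that $p=b$. Since $\Psi(b,s)>0$ for $s>0$, we have $d=\ud$. Then
\[
\int_0^\omega h\ \ge\ \Psi(b,\ud)+\int_{\ud}^\omega\Phi(y,y)\,dy=\Psi(b,\ud)-R_2'(\ud)>0,
\]
a contradiction. So $p<b$, and the first-order condition gives $\int h\ge0$.

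\medskip
{\sc Step 2: $d$ maximizes $K$.} By Step 1, $K'(s)=\int_0^sh$. This equals $\Psi(p,s)$ for $s\le d$ and is at most $\Psi(p,s)$ for $s\ge d$. There are three ranges.
\begin{itemize}
\item For $s\le\ld$, we use $p\ge p_0$ to get $K(\ld)-K(s)\ge L(\ld)-L(s)\ge0$.
\item By (\ref{sign}), $K$ is increasing on $[\ld,d]$ and decreasing on $[d,\ud]$.
\item For $s\ge\ud$, (\ref{KR}) gives $K(s)-K(\ud)\le R_2(s)-R_2(\ud)\le0$.
\end{itemize}
So (\ref{T}) holds, and the pair is optimal by Proposition \ref{test}. \eop

\noindent
{\bf Proof of Theorem \ref{main}(ii):} Under strict Condition H, $\Psi(\cdot,d)$ is strictly increasing on $[0,b]$ for every $d>0$. Suppose that Condition M fails, but that a deterministic mechanism is optimal for every $a$.

The failure of M implies $\ld<\ud$. It follows that $\ld<p_0$. Otherwise, equality in (\ref{LR}) would make $\ld$ a maximizer of $R_2$ on $[\ld,b]$, so that $\ud=\ld$.

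\medskip
{\sc Step 1: The optimal pair is continuous in $a$.} By Proposition \ref{test}, for each $a$ some pair in $[0,b]^2$ satisfies (\ref{T}).

Suppose that such a pair has $d\ge p$. Then $h=\Phi(p,\cdot)$, so (\ref{T}) gives $p=p_0$ and $K'=L'$. Hence $d$ maximizes $L$, and $d\le\ld<p_0=p$. This is a contradiction.

So $d<p$, and by Lemma \ref{uniq} the pair is unique. Denote it by $(p(a),d(a))$. Condition (\ref{T}) is preserved under limits in $(a,p,d)$, and $[0,b]^2$ is compact. Hence the pair is continuous in $a$.

\medskip
{\sc Step 2: $d(a)$ takes every value in $(\ld,\ud)$.} Let $(p,d)$ be a limit point as $a\to0$. Along the corresponding sequence, $h\to\Phi(p,\cdot)$. As in Step 1, (\ref{T}) gives $p=p_0$ and $d\le\ld$.

Now let $a\to\infty$. We have $h(y)=\Phi(y,y)$ for $y\ge d(a)+b/a$. Hence $K(d(a))-R_2(d(a))\to0$. By (\ref{KR}) and (\ref{T}),
\[
R_2(s)\le K(s)\le K(d(a))\qquad\text{for all }s\in(0,\omega).
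\]
So every limit point of $d(a)$ maximizes $R_2$. The inequality in (\ref{LR}) is strict below $p_0$, so $R_2(s)<R_2(\ld)$ for $s<\ld$. Every limit point is therefore at least $\ud$. The claim follows from Step 1.

\medskip
{\sc Step 3: A contradiction.} Take $x\in[p_0,b]$ and $\ld\le s<s'\le\ud$ with $\Psi(x,s)<0<\Psi(x,s')$. Let $d\in(s,s')$ be the first zero of $\Psi(x,\cdot)$ after $s$. By Step 2, $d=d(a)$ for some $a$.

Since $d$ is an interior maximizer of $K$, we have $\Psi(p(a),d)=K'(d)=0$. Strict monotonicity gives $p(a)=x$. But then
\[
K(d)-K(s)=\int_s^d\Psi(x,y)\,dy<0,
\]
contrary to (\ref{T}). \eop

\noindent
{\bf Proof of Corollary \ref{cor}:} Fix $p\in[p_0,b]$. By SC-V, $\Phi(p,\cdot)$ is positive on an initial part of $(0,p]$, possibly empty, and nonpositive on the rest. So if $\Psi(p,\cdot)$ is negative at a point of $[0,p]$, it stays negative up to $p$. This gives the required property when $p\ge\ud$.

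If $p<\ud$, then $p_0<\ud$, so SC-D holds by hypothesis. SC-D says that once $R_2'\le0$ it remains so. Since $\ud$ maximizes $R_2$, we get $R_2'\ge0$ on $[0,\ud]$. For $d\in[p,\ud]$, therefore,
\[
\Psi(p,d)=-R_1'(p)+R_2'(d)\ge0 .
\]
By the first paragraph, $\Psi(p,\cdot)\ge0$ on all of $[0,\ud]$. \eop

\subsection{Proofs of Sections 2.4--2.6}

{\bf Proof of Proposition \ref{ord}:} Here $f=2g(x)g(y)$ and $\Phi_x=f\cdot(3+\eta(x)+\eta(y))$. So Condition H holds with $b=1$, and it is strict if $\eta>-3/2$.

We have $R_1=R_2\cdot(1+G)/(1-G)$ and $R_2'(\ud)=0$. Hence $R_1'(\ud)>0$, and so $\ud<p_0$. In the strict case, (\ref{LR}) gives $L'(\ud)<0$, so $\ld<\ud$.

For $d\le p<1$, integration gives
\[
\Psi(p,d)=2G(d)(1-G(p))\big[\ell(p)-e(d)\big],\qquad
\ell(p)=\frac{pg(p)}{1-G(p)}-1 .
\]
Also $\Psi(1,\cdot)\ge0$. So Condition M holds if $e$ is increasing on $[\ld,\ud]$.

Conversely, assume Condition M. Since $\ld\in D(p_0)$, (\ref{sign}) gives $e\ge\ell(p_0)$ on $(\ld,\ud]$. Suppose that $e(d)>e(d')$ for some $\ld<d<d'\le\ud$. The function $\ell$ is continuous and tends to infinity as $p\to1$. So some $p\in[p_0,1)$ has $e(d)>\ell(p)>e(d')$, which violates Condition M.

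The last assertion follows from Theorem \ref{main}. \eop

\noindent
{\bf Proof of Proposition \ref{prop}:} The density is $f=g(x)\gamma(y/x)/x$. Since $f+y|f_y|$ is bounded by a constant times $g(x)/x$, the standing assumptions hold.

Put $m(s)=-g(s)(2+\eta(s))$. This is nonpositive for $s\le b$ and positive for $s>b$. On $T$ we have $\Phi_x=-m(x)\gamma(y/x)/x$, and $\Phi\to0$ as $x\to\infty$. Hence, for $y\le x$,
\[
\Phi(x,y)=\int_x^\infty m(s)\,\frac{\gamma(y/s)}{s}\,ds,\qquad
\Psi(x,y)=\int_x^\infty m(s)\,\Gamma(y/s)\,ds .
\]
The first formula gives Condition H.

Next, $R_2(d)=\mathrm E[\theta R_1(d/\theta)]$. The function $R_1$ is decreasing above $p_0$, and strictly so above $b$. So $R_2$ is strictly decreasing above $p_0$, and $\ud\le p_0$.

Let $0<d<d'\le p\le b$. Since $\Gamma$ has increasing elasticity, the ratio $\rho(s)=\Gamma(d/s)/\Gamma(d'/s)$ is increasing in $s\ge p$. Therefore $m(s)[\rho(s)-\rho(b)]\ge0$, which gives
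\[
\Psi(p,d)\ge\rho(b)\,\Psi(p,d').
\]
Condition M follows, and Theorem \ref{main}(i) applies. \eop

\noindent
{\bf Proof of Proposition \ref{sharp}:} Let $a=2/25$. For the uniform density, $\Phi=6x-4$. A bundle price $p\le1$ gives
\[
\int h=\frac{3p^2}{1+a}-1,
\]
which vanishes at $p=3/5$. At this price $h$ is first negative and then positive, so $K$ is decreasing. By Proposition \ref{test} and Lemma \ref{uniq}, $(3/5,0)$ is the only optimal pair in $[0,1]^2$.

Take a smooth function $\beta$, supported in $[-1,1]$, with $\beta'(0)=-20$. Let
\[
f(x,y)=2+\varepsilon\,\beta\Big(\frac{x-3/5}{\varepsilon}\Big).
\]
We omit the normalizing constant, which affects nothing. Then $\Phi=\phi(x)$ depends only on $x$. The difference $\phi(x)-(6x-4)$ is $O(\varepsilon)$ on $|x-3/5|\le\varepsilon$. On each side of this interval it is a constant of order $\varepsilon^2$. So for small $\varepsilon$, $\phi$ changes sign once, near $2/3$. This implies SC-V and SC-D.

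Let $(p,d)\in[0,1]^2$ be a best price pair for $f$. As $\varepsilon\to0$ it tends to $(3/5,0)$, so $\phi(p)<0$. If $d>0$, then raising $p$ with $p+ad$ fixed increases revenue at the rate $-d\phi(p)>0$. Hence $d=0$.

The first-order condition for $p$ is $\int h=0$. This integral differs from its uniform value by $O(\varepsilon^2)$. Thus $p=3/5+O(\varepsilon^2)$, and
\[
\phi'(p)=3f+pf_x=6-12+o(1)<0 .
\]

Fix such a small $\varepsilon$. Add an option that gives the first unit with probability $1/2$ at the price $(p-\delta)/2$. The payoff rises by a function $\psi\ge0$ that is not identically zero. It vanishes unless $|x-p|\le\delta$ and $y\le\delta/a$. By Lemma \ref{rev}, for small $\delta$ the revenue rises by
\[
\int_T\phi\,\psi_x=-\int_T\phi'\,\psi>0 .
\]
So the best deterministic mechanism is not optimal. \eop

\subsection{Proof of Section 3}

{\bf Proof of Theorem \ref{three}:} The density is $f=6g(v_1)g(v_2)g(v_3)$ on the simplex $1\ge v_1\ge v_2\ge v_3\ge0$. Every face other than $v_1=1$ lies in a plane through the origin. The divergence theorem therefore gives
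\begin{equation}\label{mu}
\Rev=\int_{v_1=1}uf-\int u\,\Big(4+\sum_i\eta(v_i)\Big)f\ =:\ \int u\,d\mu .
\end{equation}
An optimal deterministic mechanism can be written as prices $0\le P_1\le P_2\le P_3\le3$ for one, two, and three units. Put $d_2=P_2-P_1$ and $d_3=P_3-P_2$.

\medskip
{\sc Step 1: The uniform case.} For three goods with i.i.d.\ uniform values on $[0,1]$, it is optimal among all mechanisms to charge
\[
P_1^*=\tfrac34,\qquad P_2^*=\tfrac{6-\sqrt2}{4},\qquad P_3^*\in(1.22,\,1.23)
\]
for any one, two, or three goods (Manelli and Vincent, 2006; Giannakopoulos and Koutsoupias, 2018a). Any mechanism for identical units can be run with three goods by letting the buyer assign the goods to the ranks. So these prices are optimal in our model when $\epsilon=0$. They satisfy
\[
0.396<d_2^*<0.397,\qquad 0<d_3^*<0.09 .
\]

No other price list is optimal when $\epsilon=0$. To see this, let $u$ be the average of the payoffs from $P^*$ and from any optimal list. Then $u$ is optimal. The function $\hat u(v)=(u(1,v_2,v_3)-1+v_1)_+$ is also the payoff of a mechanism. It satisfies $\hat u\le u$, with equality at $v_1=1$. By (\ref{mu}), $\hat u=u$.

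So $\partial u/\partial v_1\in\{0,1\}$ almost everywhere, and the two lists exclude the same types. Under $P^*$, the excluded set has a facet in each of the three planes $v_1+\dots+v_k=P_k^*$. Hence the lists coincide.

\medskip
Suppose now that a price list $P$ is optimal along a sequence $\epsilon\to0$. Since $g\to1$ uniformly, Step 1 gives $P\to P^*$. In particular, $1>P_1>d_2>d_3>0$ for small $\epsilon$.

\medskip
{\sc Step 2: The price of one unit.} The types who buy exactly one unit form the set $[P_1,1]\times B$, where
\[
B=\{(v_2,v_3):0\le v_3\le v_2\le d_2,\ v_2+v_3\le d_2+d_3\}.
\]
For $v_2<P_1$, integrating $\mu$ over $v_1\in[P_1,1]$ gives the density
\[
w(v_2,v_3)=6g(v_2)g(v_3)\Big[P_1g(P_1)-(1-G(P_1))\big(3+\eta(v_2)+\eta(v_3)\big)\Big].
\]
Put $\zeta=\exp(-100v_2)+\exp(-100v_3)$. Then $w$ is a positive constant times $g(v_2)g(v_3)(\zeta-c)$, for some constant $c$.

By (\ref{mu}), the first-order condition for $P_1$ is $\int_Bw=0$. So $c$ is the mean of $\zeta$ on $B$, with weights $g(v_2)g(v_3)$.

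\medskip
{\sc Step 3: A lottery.} Add the allocation $(1,\frac12,0)$ at the price $\frac12(P_1+P_2)-\delta$. The payoff rises by a function $\psi$ with
\[
0\le\psi\le\big(\delta-\tfrac12|v_2-d_2|\big)_+ .
\]
The upper bound is attained when $v_1\ge P_1$ and $v_3\le d_3$. Also, $\psi=0$ when $v_1<P_1-2\delta$ or $v_3>d_3+2\delta$. By (\ref{mu}), revenue changes by
\[
2\delta^2\int_0^{d_3}w(d_2,v_3)\,dv_3+O(\delta^3).
\]
Optimality thus requires that the $g$-weighted mean of $\zeta$ on the segment $\{d_2\}\times[0,d_3]$ be at most $c$. Letting $\epsilon\to0$, the same inequality must hold for the unweighted means at $P^*$.

\medskip
{\sc Step 4: The inequality fails.} On the segment, the mean is at least
\[
\frac{1-\exp(-100d_3^*)}{100d_3^*}\ \ge\ \frac{1-\exp(-9)}{9}\ >\ 0.11 .
\]
The set $B$ has area at least $(d_2^*)^2/4$, and $\int_B\zeta\le d_2^*/100+1/100^2$. So the mean on $B$ is at most
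\[
\frac{4}{100d_2^*}+\frac{4}{(100d_2^*)^2}\ <\ 0.104 .
\]
This contradicts Step 3. \eop

\end{document}
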